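\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\sw#1{{\sb{(#1)}}}
\def\sco#1{{\sb{\langle #1\rangle}}}
\def\sd#1{{\sb{[#1]}}}
\def\eps{\epsilon}
\def\ot{\otimes}
\def\ol{\overline}
\def\M{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\FP{{\rm FP}_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Categories of Doi-Koppinen modules]{Doi-Koppinen modules for
quantum groupoids and for ordinary bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

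\begin{abstract}
The categories of Doi-Koppinen modules for bialgebras over a field are
determined up to equivalence. They are precisely the Grothendieck
categories generated by objects of type $\FP$. It follows that every
category of weak Doi-Koppinen modules, entwined modules or weak entwined
modules is a category of Doi-Koppinen modules for an ordinary bialgebra.
For a datum with a flat coring over a noncommutative algebra, a necessary
and sufficient condition for the same conclusion is given. Over an
arbitrary commutative ring, weak Doi-Koppinen modules are shown to form a
direct factor of a category of ordinary ones, and an example shows that
an equivalence need not exist.
\end{abstract}
\maketitle

\section{Introduction}
The modules of Doi \cite{Doi} and Koppinen \cite{Kop} are attached to a
bialgebra, a comodule algebra and a module coalgebra. B\"ohm \cite{Boh}
allowed the bialgebra to be weak. Brzezi\'nski, Caenepeel and Militaru
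\cite{BCM} allowed it to be a bialgebroid over an algebra $R$. Their main
result \cite[Theorem~3.11]{BCM} identifies the Doi-Koppinen data and
modules of a weak Hopf algebra with bijective antipode with those of a
bialgebroid, whose base $R$ is a separable Frobenius algebra over the
ground ring $k$.

Later work has explained this passage. The bialgebroid exists without an
antipode \cite{Sch:wea}, and the role of the individual weak axioms is
analysed in \cite{BCJ}. The weak compatibility conditions are what one
obtains from the strict ones by forgetting a separable Frobenius base
\cite{MS} \cite{BG}. In all of these results the base $R$ is retained. A
second line of generalisation discards the bialgebra and leads to
entwining structures \cite{BM} and weak entwining structures \cite{CG}.
By work of Tambara \cite{Tam}, an entwining structure with a finite
dimensional algebra comes from a Doi-Koppinen datum. Schauenburg
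\cite{Sch:ver} has shown that in general it does not.

In this paper we show that, for the categories of modules, the base $R$
in \cite[Theorem~3.11]{BCM} can be replaced by the smallest possible one,
the ground field. In fact we determine all the categories that occur
(Theorem~\ref{thm.main}): {\em over a field, ordinary Doi-Koppinen
modules, weak Doi-Koppinen modules, entwined modules and weak entwined
modules give the same categories up to equivalence, namely the
Grothendieck categories with a set of generators of type $\FP$.} No
antipode and no finiteness of the data are assumed. Thus Schauenburg's
examples, which are new as entwining structures, give no new categories.
We also decide which categories of Doi-Koppinen modules over an algebra
$R$, with a flat coring, belong to this class
(Corollary~\ref{cor.base}). Not all of them do.

Over an arbitrary commutative ring we prove that weak Doi-Koppinen
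modules form a direct factor of a category of ordinary ones
(Theorem~\ref{thm.ring}). Two examples mark the limits of these results.
Over a general ring the direct factor cannot be improved to an
equivalence (Example~\ref{ex.ring}). Over a field the equivalence cannot
always preserve the underlying vector spaces (Example~\ref{ex.forget}).

The proof of Theorem~\ref{thm.main} draws on several older ideas. A
coalgebra is built by repeating the one-point coextensions of
representation theory. The algebra is a universal construction in the
spirit of Bergman \cite{Ber}. Its coring has a counit with free kernel,
as in the theory of free bocses and in the Mayer-Vietoris presentations
of Dicks \cite{Dic}. The bialgebra extends a construction of Kaplansky
\cite{Kap}, which was adapted in \cite{CM} for the opposite purpose of
producing weak bialgebras. For earlier work relating corings to
Grothendieck categories with small projective generators see \cite{EG}.

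\section{Preliminaries}
\subsection{Notation}
The ground ring $k$ is commutative; from Section~\ref{sec.main} on it is
a field. Categories, functors and equivalences are $k$-linear, and $\ot$
means $\ot_k$. The identity map of $V$ is also written $V$. Modules and
comodules are left ones unless stated otherwise, and their categories are
${}_A\M$ and ${}^C\M$. We write $\Delta(c)=c\sw1\ot c\sw2$,
$\rho(m)=m\sco{-1}\ot m\sco0$ and $C^+=\ker\eps_C$.

The category of comodules of an $A$-coring $\cC$ is ${}^\cC_A\M$. If
$\cC$ is flat as a right $A$-module, this is a Grothendieck category and
the forgetful functor to ${}_A\M$ is exact \cite[18.14]{BW}. For a
coalgebra $C$ we view the free bimodule $A\ot C\ot A$ as an $A$-coring
with
$$
\Delta(a\ot c\ot b)=(a\ot c\sw1\ot1)\ot_A(1\ot c\sw2\ot b),\qquad
\eps(a\ot c\ot b)=\eps(c)ab.
$$

\subsection{Doi-Koppinen data and entwining structures}
A {\em prebialgebra} is an algebra and a coalgebra with multiplicative
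coproduct. Weak bialgebras and weak Hopf algebras are examples. We use
the axioms of \cite{Boh}, as stated in \cite[Definition~2.2]{BCM}, in
this generality.

\begin{definition}\label{def.weak}
A {\em weak Doi-Koppinen datum} $(H,A,C)$ consists of a prebialgebra $H$,
an algebra and $H$-comodule $A$, and a coalgebra and $H$-module $C$, such
that
\begin{gather*}
\rho(ab)=\rho(a)\rho(b),\qquad
1\sco{-2}\ot1\sco{-1}\ot1\sco0=1\sw1\ot1\sco{-1}1\sw2\ot1\sco0,\\
\Delta(h\cdot c)=h\sw1\cdot c\sw1\ot h\sw2\cdot c\sw2,\qquad
\eps(hl\cdot c)=\eps(hl\sw2)\eps(l\sw1\cdot c).
\end{gather*}
Its {\em Doi-Koppinen modules} are the $A$-modules and $C$-comodules with
$$
\rho(a\cdot m)=a\sco{-1}\cdot m\sco{-1}\ot a\sco0\cdot m\sco0 .
$$
They form a category ${}^C_A\M(H)$. The datum is {\em ordinary} if $H$ is
a bialgebra, $\rho(1)=1\ot1$ and $\eps(h\cdot c)=\eps(h)\eps(c)$.
\end{definition}

Let $A$ be an algebra and $C$ a coalgebra. For a linear map
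$\psi:A\ot C\to C\ot A$ write $\psi(a\ot c)=c^\alpha\ot a_\alpha$ and
$e(c)=\eps(c^\alpha)1_\alpha$. Then $(A,C,\psi)$ is a {\em weak entwining
structure} \cite{CG} if
\begin{gather}
\psi(ab\ot c)=c^{\beta\alpha}\ot a_\alpha b_\beta,\qquad
\Delta(c^\alpha)\ot a_\alpha=
c\sw1^\alpha\ot c\sw2^\beta\ot a_{\alpha\beta},\label{ent1}\\
\psi(1\ot c)=c\sw1\ot e(c\sw2),\qquad
\eps(c^\alpha)a_\alpha=a\,e(c).\label{ent2}
\end{gather}
It is an {\em entwining structure} if $e(c)=\eps(c)1$. The category
${}^C_A\M(\psi)$ of {\em (weak) entwined modules} consists of the
$A$-modules and $C$-comodules with
\begin{equation}\label{comp}
\rho(a\cdot m)=m\sco{-1}^\alpha\ot a_\alpha\cdot m\sco0.
\end{equation}
For an entwining structure these are the comodules of the $A$-coring
$C\ot A$, which has the actions $a(c\ot b)b'=c^\alpha\ot a_\alpha bb'$,
the coproduct $\Delta\ot A$ and the counit $\eps\ot A$
\cite[Proposition~2.2]{Brz}.

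A weak Doi-Koppinen datum gives a weak entwining structure with the same
modules, by $\psi(a\ot c)=a\sco{-1}\cdot c\ot a\sco0$. Indeed,
(\ref{ent1}) is immediate, and (\ref{ent2}) follows from
\begin{align*}
1\sco{-1}\cdot c\ot1\sco0
&=1\sw1\cdot c\sw1\ot\eps(1\sco{-1}1\sw2\cdot c\sw2)1\sco0
=c\sw1\ot e(c\sw2),\\
\eps(a\sco{-1}\cdot c)a\sco0
&=\eps(a\sco{-1}1\sco{-1})\eps(1\sco{-2}\cdot c)a\sco01\sco0=a\,e(c).
\end{align*}
An ordinary datum gives an entwining structure.

Doi-Koppinen data $(H,A,C)_R$ over an algebra $R$ are defined in
\cite[Definition~3.6]{BCM}. Here $H$ is an $R$-bialgebroid, $A$ is an
$R$-ring and $C$ is an $R$-coring. Their category of modules
${}^C_A\M(H;R)$ is the category of comodules of an $A$-coring $C\ot_RA$,
with the obvious right $A$-action \cite[Proposition~4.1]{BCM}.

\subsection{Grothendieck categories}
\begin{definition}[\cite{Gil}]
An object $P$ of a Grothendieck category is {\em of type $\FP$} if
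$\Ext^n(P,-)$ preserves direct limits for all $n\geq0$. The category is
{\em locally of type $\FP$} if it has a set of generators of this type.
\end{definition}

Objects of type $\FP$ are finitely presented, so their isomorphism
classes form a set. If two terms of a short exact sequence are of type
$\FP$, then so is the third, by the five lemma. A module is of type $\FP$
if and only if it has a resolution by finitely generated projective
modules. See \cite{Gil} \cite{BGP} for these facts. We also use the
following standard results.

\begin{itemize}
\item[(A)] A functor between locally presentable categories has a right
adjoint if it preserves colimits. It has a left adjoint if it preserves
limits and direct limits \cite[Theorem~1.66]{AR}. A pseudo-pullback of
locally presentable categories along colimit preserving functors is
accessible \cite[Theorem~5.1.6]{MP} and cocomplete, hence locally
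presentable. Grothendieck categories are locally presentable.

\item[(B)] Let $\cG$ be abelian, and let $\Omega:\cG\to{}_A\M$ be exact
and faithful, with a right adjoint $Q$ which preserves colimits. By the
Eilenberg-Watts theorem the comonad $\Omega Q$ is $\cC\ot_A-$ for the
$A$-coring $\cC=\Omega QA$. By Beck's theorem $\cG\simeq{}^\cC_A\M$.

\item[(C)] Let $k$ be a field, and let $\omega$ be an exact faithful
functor from an essentially small abelian category to finite dimensional
vector spaces. Then this category is equivalent to that of finite
dimensional comodules of a coalgebra, and $\omega$ becomes the forgetful
functor \cite{Tak} \cite[Theorem~1.10.1]{EGNO}.

\item[(D)] For a coalgebra $C$ over a field, direct sums of injective
comodules are injective, and an injective comodule is determined by its
socle. Each simple comodule has finite nonzero multiplicity in the socle
of the injective comodule $C$ \cite{Gre}.
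\end{itemize}

\section{Weak Doi-Koppinen modules over a commutative ring}
In this section we adjoin a new unit and a new counit to a weak datum.
For an algebra $A$ let $A^\sharp=A\oplus ku$, with $u$ as the unit. For a
coalgebra $C$ let $C^\sharp=C\oplus kz$, with $z$ grouplike and
\begin{equation}\label{sharp}
\Delta^\sharp(c)=\Delta(c)+c\ot z+z\ot c,\qquad \eps^\sharp(c)=0
\qquad(c\in C).
\end{equation}

\begin{proposition}\label{prop.factor}
Let $(A,C,\psi)$ be a weak entwining structure. Extend $\psi$ to
$\psi^\sharp:A^\sharp\ot C^\sharp\to C^\sharp\ot A^\sharp$ by the flip on
$u\ot C^\sharp$ and on $A^\sharp\ot z$. Then
$(A^\sharp,C^\sharp,\psi^\sharp)$ is an entwining structure, and
${}^C_A\M(\psi)$ is isomorphic to a direct factor of
${}^{C^\sharp}_{A^\sharp}\M(\psi^\sharp)$. The isomorphism preserves the
underlying $k$-modules.
\end{proposition}
\begin{proof}
Equations (\ref{ent1}) for $\psi^\sharp$ are trivial if an argument is
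$u$ or $z$. Otherwise they are those for $\psi$, with
$(c^\alpha\ot z+z\ot c^\alpha)\ot a_\alpha$ added to both sides of the
second one. The conditions on $u$ and $\eps^\sharp$ hold by definition.

An $A^\sharp$-action is an associative $A$-action, not necessarily
unital. A $C^\sharp$-coaction has the form $m\mapsto z\ot m+\rho(m)$,
where $\rho:M\to C\ot M$ is coassociative, not necessarily counital. The
two are entwined by $\psi^\sharp$ exactly when (\ref{comp}) holds. For
such an $M$ put
$$
q(m)=\eps(m\sco{-1})m\sco0,\qquad \pi(m)=e(m\sco{-1})\cdot m\sco0,
$$
where $\eps$ and the indices refer to $C$ and $\rho$. Coassociativity
gives $\rho q=\rho$, hence $q^2=q$. By (\ref{ent2}) and (\ref{comp}),
$q(a\cdot m)=a\cdot\pi(m)$ for $a\in A$. Since $1_A\cdot\pi(m)=\pi(m)$,
we obtain $\pi(m)=q(1_A\cdot m)$. Therefore
\begin{gather*}
\pi(a\cdot m)=q(a\cdot m)=a\cdot\pi(m),\qquad \pi^2=q\pi=\pi,\\
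\rho(\pi(m))=\rho(1_A\cdot m)=m\sco{-1}\ot\pi(m\sco0),
\end{gather*}
where the last equality uses the first part of (\ref{ent2}). Thus $\pi$
is an idempotent endomorphism of the identity functor. The category is
the product of its full subcategories on which $\pi$ is the identity and
zero, respectively. Finally, the formulae above show that $\pi$ is the
identity if and only if $1_A$ acts as the identity and $q$ is the
identity. This means that $M$ lies in ${}^C_A\M(\psi)$.
\end{proof}

\begin{theorem}\label{thm.ring}
Let $H$ be a prebialgebra over a commutative ring. Then
$H^\sharp=H\oplus kz\oplus ku$ is a bialgebra, and every weak
Doi-Koppinen datum $(H,A,C)$ gives functorially an ordinary datum
$(H^\sharp,A^\sharp,C^\sharp)$. The category ${}^C_A\M(H)$ is isomorphic
to a direct factor of ${}^{C^\sharp}_{A^\sharp}\M(H^\sharp)$.
\end{theorem}
\begin{proof}
Put $z^2=z$ and $zH=Hz=0$, and let $u$ be the unit. Let $z$ and $u$ be
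grouplike, and use (\ref{sharp}) on $H$. The three summands in
(\ref{sharp}) are multiplicative maps with values in $H\ot H$, $H\ot z$
and $z\ot H$, which annihilate each other. Hence $\Delta^\sharp$ is an
algebra map. So is $\eps^\sharp$, since $H$ is an ideal.

In the same way $u\mapsto u\ot u$, $a\mapsto\rho(a)+z\ot a$ is an algebra
map, and it is a coaction by (\ref{sharp}). Extend the action of $H$ on
$C$ by $H\cdot z=z\cdot C=0$ and $z\cdot z=z$, with $u$ acting as the
identity. Comparing the three summands in (\ref{sharp}) shows that
$C^\sharp$ is a module coalgebra. The resulting entwining map is
$\psi^\sharp$, so Proposition~\ref{prop.factor} applies.
\end{proof}

The complementary factor cannot be removed in general, whatever ordinary
datum one chooses.

\begin{example}\label{ex.ring}
Let $H=ke_1\oplus ke_2$, where the $e_i$ are orthogonal grouplike
idempotents. This is a weak Hopf algebra whose antipode is the identity.
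Given algebras $A_i$ and coalgebras $C_i$, set $\rho(a)=e_i\ot a$ for
$a\in A_i$, and let $e_i$ act on $C_1\oplus C_2$ as the projection onto
$C_i$. Then $(H,A_1\times A_2,C_1\oplus C_2)$ is a weak Doi-Koppinen
datum, and its category of modules is
\begin{equation}\label{product}
{}^{C_1}_{A_1}\M(k)\times{}^{C_2}_{A_2}\M(k).
\end{equation}

Let $T=\mathbb N\cup\{\infty\}$ be the one-point compactification, and
let $k$ be the ring of locally constant functions from $T\times T$ to a
field. Let $\mathfrak m_x$ be the ideal of a point $x$. Define the {\em
support} of a $k$-linear category as the set of $x$ such that
$\mathfrak m_x$ annihilates some nonzero object.

For an entwining structure $(A,C,\psi)$, the point $x$ is in the support
of ${}^C_A\M(\psi)$ if and only if
$$
1\notin\mathfrak m_xA\quad\mbox{and}\quad
\eps(C)\not\subseteq\mathfrak m_x.
$$
These conditions are necessary by unitality and counitality. If they
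hold, then the entwined module $C\ot(A/\mathfrak m_xA)$ is nonzero. Since
the functions are locally constant, the first condition is closed and
the second is open. Hence the support is locally closed.

Now let $x_0=(\infty,\infty)$ and $W=\mathbb N\times T$, and let $I$ be
the ideal of functions vanishing outside $W$. It is generated by
idempotents, so the product $I\ot I\to I$ is bijective. Its inverse and
the inclusion $I\to k$ make $I$ a coalgebra. Take
$(A_1,C_1)=(k/\mathfrak m_{x_0},k)$ and $(A_2,C_2)=(k,I)$. The support of
(\ref{product}) is $\{x_0\}\cup W$. This set is dense and not open, so it
is not locally closed. Therefore (\ref{product}) is not equivalent to any
category of entwined modules over $k$.
\end{example}

\section{A Doi-Koppinen datum associated to a Grothendieck category}
\label{sec.main}
From now on $k$ is a field. Starting from a category, we construct in
turn a coalgebra, a coring and a bialgebra.

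\begin{proposition}\label{prop.coalgebra}
Let $\cG$ be a nonzero Grothendieck category which is locally of type
$\FP$. There exist a coalgebra $C$ with a grouplike element, and a
functor $F:{}^C\M\to\cG$ with a right adjoint $U$, such that $F$ and $U$
are exact, faithful and preserve colimits.
\end{proposition}
\begin{proof}
1) Let $\cP$ be the class of objects of type $\FP$ in $\cG$. We construct
essentially small abelian categories
$0=\cN_0\subseteq\cN_1\subseteq\cdots$, with full exact inclusions. They
carry compatible exact faithful functors $\omega_n$ to finite dimensional
vector spaces and $F_n:\cN_n\to\cG$, the latter with values in $\cP$.

Given $\cN_n$, consider pairs $(X,p)$, where $X\in\cN_n$ and
$p:P\to F_nX$ is an epimorphism with $P\in\cP$ and $\ker p\neq0$. Choose
representatives $(X_i,p_i:P_i\to F_nX_i)$ of their isomorphism classes.
The kernels $K_i$ of the $p_i$ lie in $\cP$.

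An object of $\cN_{n+1}$ is a family $(N,V_i,\alpha_i)$. Here
$N\in\cN_n$, the $V_i$ are finite dimensional vector spaces, almost all
zero, and $\alpha_i:N\to V_i\ot X_i$ are morphisms in $\cN_n$. A morphism
consists of maps $N\to N'$ and $V_i\to V'_i$ which commute with the
$\alpha_i$. This category is abelian, with kernels and cokernels formed
componentwise. It contains $\cN_n$ as the objects with all $V_i=0$. Put
$$
\omega_{n+1}(N,V_i,\alpha_i)=\omega_nN\oplus\bigoplus_iV_i,
$$
and let $F_{n+1}(N,V_i,\alpha_i)$ be the pullback of
$$
F_nN\xrightarrow{\;(F_n\alpha_i)\;}\bigoplus_iV_i\ot F_nX_i
\xleftarrow{\;\oplus V_i\ot p_i\;}\bigoplus_iV_i\ot P_i.
$$
There is a natural exact sequence
$$
0\to\bigoplus_iV_i\ot K_i\to F_{n+1}(N,V_i,\alpha_i)\to F_nN\to0.
$$
Its outer terms are exact functors with values in $\cP$, so the same
holds for $F_{n+1}$. Since all $K_i\neq0$, the functor $F_{n+1}$ kills no
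nonzero object, hence it is faithful. It extends $F_n$.

2) By (C), the union $\cN$ of the $\cN_n$ is equivalent to the category
of finite dimensional comodules of a coalgebra $C$. The $F_n$ define a
functor $F$ on $\cN$. By the construction of $\cN_1$, every nonzero
object of $\cP$ is the image of a one-dimensional comodule. In particular
$C$ has a grouplike element. Furthermore:

\begin{itemize}
\item[(L)] For $X\in\cN$ and an epimorphism $E\to FX$ in $\cG$, there is
an epimorphism $t:X'\to X$ in $\cN$ such that $Ft$ factors through
$E\to FX$.
\end{itemize}

Indeed, $\cP$ generates and $FX$ is finitely generated. Hence there is a
map $P\to E$ with $P\in\cP$ such that the composite $p:P\to FX$ is an
epimorphism. Adding to $P$ a summand mapped to zero, we may assume that
$\ker p\neq0$. If $X\in\cN_n$, we may take $(X,p)=(X_i,p_i)$. Let
$X'\in\cN_{n+1}$ have $N=X$, $V_i=k$, $\alpha_i$ the identity, and all
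other $V_j$ zero. The projection $t:X'\to X$ is an epimorphism, and
$Ft=p$.

3) For any comodule $M$ put $FM=\varinjlim FN$, where $N$ runs over its
finite dimensional subcomodules. This extension preserves direct limits.
It is exact, since a short exact sequence of comodules is a direct union
of finite dimensional ones. It kills no nonzero comodule, so it is
faithful. By (A) it has a right adjoint $U$.

We have $\Hom(N,U-)\cong\Hom(FN,-)$. The objects $N\in\cN$ are finitely
presented generators of ${}^C\M$, and the $FN$ are finitely presented
generators of $\cG$. Hence $U$ preserves direct limits and is faithful.

Let $E\to E''$ be an epimorphism, and let $X\subseteq UE''$ be a finite
dimensional subcomodule. Pull $E\to E''$ back along the adjoint map
$FX\to E''$, and apply (L). We obtain an epimorphism $X'\to X$ such that
$X'\to UE''$ lifts to $UE$. Thus $UE\to UE''$ is surjective. So $U$ is
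exact, and it preserves all colimits.
\end{proof}

\begin{proposition}\label{prop.coring}
Let $\cG$, $C$, $F$ and $U$ be as in Proposition~\ref{prop.coalgebra}.
There exist an algebra $A$, an $A$-coring $\cC$ with
$\cG\simeq{}^\cC_A\M$, and a map of $A$-corings
$\theta:A\ot C\ot A\to\cC$ which restricts to a bijection
\begin{equation}\label{free}
A\ot C^+\ot A\longrightarrow\ker\eps_\cC.
\end{equation}
\end{proposition}
\begin{proof}
1) Let $\cA$ be the category of triples $(X,E,\phi)$, where $X$ is a
vector space, $E\in\cG$, and $\phi:UE\to C\ot X$ is an isomorphism of
comodules. A morphism is a pair $(f:X\to X',\,v:E\to E')$ with
$\phi'\circ Uv=(C\ot f)\circ\phi$.

Both $U$ and $C\ot-:{}_k\M\to{}^C\M$ preserve limits and colimits. Hence
$\cA$ has limits and colimits, formed componentwise, and is abelian. By
(A) it is locally presentable, and both projections have left adjoints.
The projection to ${}_k\M$ is therefore representable. It is exact,
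preserves direct sums, and is faithful because $U$ is. So the
representing object is a small projective generator. We may thus identify
$\cA$ with ${}_A\M$ for an algebra $A$, in such a way that $X$ is the
underlying space of the module $(X,E,\phi)$.

Write $Q:{}_A\M\to\cG$ for the second projection and $\Omega$ for its
left adjoint. We identify $UQX$ with $C\ot X$ by means of $\phi$.

2) We claim that for every injective comodule $Y$ there is $Z\in\cG$ such
that $Y\oplus UZ\cong C\ot V$ for some vector space $V$.

Since $F$ is exact, $U$ preserves injectives. Let $J$ be an injective
cogenerator of $\cG$. For every simple comodule $S$ we have
$\Hom(S,UJ)\cong\Hom(FS,J)\neq0$. Take an infinite cardinal $\kappa$ not
less than $\dim Y$ and $\dim UJ$, and let $Z=J^{(\kappa)}$. The comodules
$Y\oplus UZ$ and $C^{(\kappa)}$ are injective, and each simple comodule
has multiplicity $\kappa$ in the socle of either. By (D) they are
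isomorphic, as claimed. We deduce:

\begin{itemize}
\item[(E)] For an $A$-module $X$ and a monomorphism $m:QX\to E$, there
are monomorphisms $f:X\to X'$ in ${}_A\M$ and $n:E\to QX'$ in $\cG$ with
$nm=Qf$.
\end{itemize}

To see this, embed $E$ in an injective object $I$. The injective
subcomodule $C\ot X$ of $UI$ has an injective complement $Y$. With $Z$
and $V$ as above, there is an isomorphism
$\phi':U(I\oplus Z)\to C\ot(X\oplus V)$ which is the identity on
$C\ot X$. Take $X'=(X\oplus V,I\oplus Z,\phi')$.

3) By (E) with $X=0$, every object $E$ embeds in some $QX'$. Hence the
unit $\eta:E\to Q\Omega E$ is a monomorphism, and $\Omega$ is faithful.

Let $s:E'\to E$ be a monomorphism. Form the pushout of $s$ and
$\eta:E'\to Q\Omega E'$. This gives a monomorphism $m:Q\Omega E'\to E_1$
and a map $v:E\to E_1$ with $vs=m\eta$. Apply (E) to $m$, and let
$w:\Omega E\to X'$ be adjoint to $nv$. The equality $nvs=Qf\circ\eta$
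says that $w\circ\Omega s=f$. Thus $\Omega s$ is injective, and $\Omega$
is exact. By (B), $\cG\simeq{}^\cC_A\M$ for $\cC=\Omega QA$.

4) The functor $UQ=C\ot-$ has the left adjoints $\Omega F$ and
$N\mapsto A\ot N$. Hence the comonad $\Omega FUQ$ is the one given by the
coring $A\ot C\ot A$. The counit of $F\dashv U$ induces a map of comonads
$\Omega FUQ\to\Omega Q$, that is, a coring map
$\theta:A\ot C\ot A\to\cC$.

For an $A$-module $Y$, morphisms $v:QA\to QY$ correspond to left
$A$-linear maps $\hat v:\cC\to Y$. The composite $\hat v\theta$
corresponds to $Uv$ under the adjunction $\Omega F\dashv UQ$. Explicitly,
\begin{equation}\label{adj}
\hat v\theta(1\ot c\ot a)=(\eps\ot Y)(Uv)(c\ot a).
\end{equation}

First take for $\hat v$ the projection onto
$Y=\cC/\theta(A\ot C^+\ot A)$. By (\ref{adj}), $(\eps\ot Y)\circ Uv$
vanishes on $C^+\ot A$. So it equals $\eps\ot f$ for a linear map
$f:A\to Y$. As $Uv$ is colinear, $Uv=C\ot f$. Thus $(f,v)$ is a morphism
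in $\cA$, which means that $f$ is $A$-linear and $v=Qf$. Consequently
$\hat v=f\eps_\cC$ vanishes on $\ker\eps_\cC$, and (\ref{free}) is
surjective.

Next take $Y=A\ot C^+\ot A$. Let $g\in C$ be grouplike, and define
$\lambda:C\ot A\to Y$ by $\lambda(c\ot a)=1\ot(c-\eps(c)g)\ot a$. The
formula
$$
\tau(c\ot(y,a))=c\ot(y,a)+c\sw1\ot(\lambda(c\sw2\ot a),0)
$$
defines an automorphism of the comodule $C\ot(Y\oplus A)=U(QY\oplus QA)$;
its inverse is given by $-\lambda$. Hence
$Y'=(Y\oplus A,QY\oplus QA,\tau)$ is an $A$-module. Since $\tau$ fixes
$C\ot Y$, the inclusion $Y\to Y'$ is $A$-linear. Let $v:QA\to QY'$ be the
inclusion of the second summand. For $c\in C^+$, equation (\ref{adj})
gives
$$
\hat v\theta(1\ot c\ot a)=(\lambda(c\ot a),\eps(c)a)=(1\ot c\ot a,0).
$$
By $A$-linearity, the restriction of $\hat v\theta$ to $Y$ is the
inclusion $Y\to Y'$. Therefore (\ref{free}) is injective.
\end{proof}

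\begin{proposition}\label{prop.bialgebra}
Let $A$ be a nonzero algebra, $C$ a coalgebra with a grouplike element
$g$, and $\theta:A\ot C\ot A\to\cC$ a map of $A$-corings for which
{\rm(\ref{free})} is bijective. Then $\cC$ is isomorphic to the coring of
an ordinary Doi-Koppinen datum $(H,A,D)$, where, as an algebra and its
module,
$$
H=\begin{pmatrix}A&A\ot C^+\\0&k\end{pmatrix},\qquad
D=\begin{pmatrix}A\ot C^+\\k\end{pmatrix}.
$$
\end{proposition}
\begin{proof}
1) Write $c$ for $\theta(1\ot c\ot1)$. Inside $\cC$ put
$D^+=AC^+\cong A\ot C^+$ and $D=D^+\oplus kg$. Since
$\cC=\ker\eps_\cC\oplus gA$, the right action $D\ot A\to\cC$ is
bijective. Hence $\cC\ot_A\cC\cong D\ot D\ot A$ contains $D\ot D$. The
counit of $\cC$ restricts to $\eps:D\to k$. For $d\in D$ put
$\ol d=d-\eps(d)g\in D^+$. Define
$$
\delta:A\to D\ot A,\quad\delta(a)=a\sd{-1}\ot a\sd0,\qquad\mbox{by}\quad
ag=a\sd{-1}a\sd0.
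$$

For $d$ in the image of $C$ we have
$\Delta_\cC(\ol d)=\ol{d\sw1}\ot_Ad\sw2+g\ot_A\ol d$. Multiplication by
$a\in A$ on the left gives
\begin{equation}\label{D1}
\Delta_\cC(a\ol d)=a\,\ol{d\sw1}\ot d\sw2+a\sd{-1}\ot a\sd0\ol d
\;\in\;D\ot D.
\end{equation}
Thus $D$ is a coalgebra, and $\cC=D\ot A$ has the coproduct $\Delta\ot A$
and the counit $\eps\ot A$. The same computation now proves (\ref{D1})
for all $d\in D$.

Since $\Delta_\cC(ag)=a\sd{-1}\ot_Aa\sd0g$ and $\eps_\cC(ag)=a$, the map
$\delta$ is a $D$-coaction. It satisfies $\delta(1)=g\ot1$. From
$ad=a\ol d+\eps(d)ag$ we see that the left action on $D\ot A$ is
\begin{equation}\label{D2}
a(d\ot b)=a\ol d\ot b+\eps(d)\,a\sd{-1}\ot a\sd0b.
\end{equation}
In particular,
\begin{equation}\label{D3}
\delta(ab)=a\,\ol{b\sd{-1}}\ot b\sd0+a\sd{-1}\ot a\sd0b.
\end{equation}

2) Let $i:A\to H$ be the inclusion of the upper left corner, and
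$j:D\to H$ that of the second column. Then $H=i(A)\oplus j(D)$ and
$1_H=i(1)+j(g)$. The lower right entry is an algebra map $\eps:H\to k$.
The action on $D$ and the product satisfy
\begin{gather*}
i(a)\cdot d=a\ol d,\qquad j(d')\cdot d=\eps(d)d',\\
i(a)i(b)=i(ab),\qquad h\,j(d)=j(h\cdot d),\qquad j(d)h=\eps(h)j(d).
\end{gather*}
Define
$$
\Delta(j(d))=j(d\sw1)\ot j(d\sw2),\qquad
\Delta(i(a))=i(a)\ot1_H+j(a\sd{-1})\ot i(a\sd0).
$$
Then $\eps$ is a counit, and $\delta(1)=g\ot1$ gives
$\Delta(1_H)=1_H\ot1_H$. Both iterated coproducts of $i(a)$ are equal to
$$
i(a)\ot1_H\ot1_H+j(a\sd{-1})\ot i(a\sd0)\ot1_H
+j(a\sd{-2})\ot j(a\sd{-1})\ot i(a\sd0),
$$
so $H$ is a coalgebra. Next,
\begin{equation}\label{D4}
\Delta(h\cdot d)=h\sw1\cdot d\sw1\ot h\sw2\cdot d\sw2,\qquad
\eps(h\cdot d)=\eps(h)\eps(d).
\end{equation}
The first equality is (\ref{D1}) for $h\in i(A)$, and the remaining cases
are immediate.

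We check that $\Delta$ is multiplicative. For the products $h\,j(d)$ this
follows from (\ref{D4}). For the products $j(d)h$ both sides are
$\eps(h)\Delta(j(d))$. Finally,
\begin{align*}
\Delta(i(a))\Delta(i(b))={}&i(ab)\ot1_H
+j(a\,\ol{b\sd{-1}})\ot i(b\sd0)\\
&+j(a\sd{-1})\ot i(a\sd0b),
\end{align*}
which is $\Delta(i(ab))$ by (\ref{D3}). Thus $H$ is a bialgebra, and $D$
is an $H$-module coalgebra by (\ref{D4}).

3) The upper left entry is a surjective algebra map $p:H\to A$. Put
$$
\rho(a)=i(a)\ot1+j(a\sd{-1})\ot a\sd0.
$$
Then $\rho\circ p=(H\ot p)\circ\Delta$, so $(A,\rho)$ is a quotient of
the $H$-comodule algebra $H$. The entwining map of $(H,A,D)$ sends
$a\ot d$ to $a\ol d\ot1+\eps(d)a\sd{-1}\ot a\sd0$. By (\ref{D2}), its
coring is $\cC$.
\end{proof}

For $C=k$ the bialgebra $H$ is the one that Kaplansky \cite{Kap} attaches
to the algebra $A$. To go back from data to categories, we need to
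recognise comodules of type $\FP$.

\begin{proposition}\label{prop.fp}
Let $\cC$ be an $A$-coring which is flat as a right $A$-module. A
comodule $P$ is of type $\FP$ in ${}^\cC_A\M$ if and only if it is of
type $\FP$ as an $A$-module.
\end{proposition}
\begin{proof}
The forgetful functor and its right adjoint $G=\cC\ot_A-$ are exact and
preserve direct limits. Hence $\Ext^n(P,GX)\cong\Ext^n_A(P,X)$, which
proves necessity.

Conversely, let $P$ be of type $\FP$ over $A$. For a direct system
$M=(M_l)$ of comodules consider the canonical map
$$
\xi_n(M):\varinjlim\Ext^n(P,M_l)\to\Ext^n(P,\varinjlim M_l).
$$
The coactions give an exact sequence of systems
$0\to M\to GM\to M'\to0$, and all the $\xi_n(GM)$ are bijective. Suppose
that $\xi_{n-1}$ is bijective for every system, which is trivially so for
$n=0$. The long exact sequence and the four lemma show that $\xi_n(M)$ is
injective for every $M$. In particular $\xi_n(M')$ is injective, and the
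other four lemma shows that $\xi_n(M)$ is surjective.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm.main}
Let $k$ be a field. The following conditions on a $k$-linear category
$\cG$ are equivalent.
\begin{enumerate}
\item $\cG\simeq{}^C_A\M(H)$ for an ordinary Doi-Koppinen datum.
\item $\cG\simeq{}^C_A\M(H)$ for a weak Doi-Koppinen datum.
\item $\cG\simeq{}^C_A\M(\psi)$ for an entwining structure.
\item $\cG\simeq{}^C_A\M(\psi)$ for a weak entwining structure.
\item $\cG$ is a Grothendieck category which is locally of type $\FP$.
\end{enumerate}
In particular, every category of Doi-Koppinen modules for a weak Hopf
algebra or a weak bialgebra is equivalent to a category of Doi-Koppinen
modules over the algebra $R=k$.
\end{theorem}
\begin{proof}
Condition (1) implies (2) and (3), and each of these implies (4).

To prove that (4) implies (5), first let $(A,C,\psi)$ be an entwining
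structure. Its coring is a free right $A$-module, so ${}^C_A\M(\psi)$ is
a Grothendieck category. For a finite dimensional $C$-comodule $N$, the
free module $A\ot N$ is an entwined module with the coaction
$$
a\ot n\mapsto n\sco{-1}^\alpha\ot a_\alpha\ot n\sco0 .
$$
It is of type $\FP$ by Proposition~\ref{prop.fp}. An entwined module $M$
is the union of its finite dimensional $C$-subcomodules $N$, and the
actions $A\ot N\to M$ are morphisms by (\ref{comp}). So these objects
generate. Condition (5) passes to direct factors, as one sees by taking
components of the generators. Hence Proposition~\ref{prop.factor} gives
(5) for weak entwining structures too.

Finally assume (5). If $\cG=0$, take $H=A=k$ and $C=0$. Otherwise (1)
follows from Propositions \ref{prop.coalgebra}, \ref{prop.coring} and
\ref{prop.bialgebra}.
\end{proof}

\begin{remark}
The bialgebra in Proposition~\ref{prop.bialgebra} has no antipode, since
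$j(g)\neq1_H$ is a grouplike idempotent. We do not know whether a weak
Hopf algebra in (2) can always be replaced by a Hopf algebra in (1).
\end{remark}

\section{Doi-Koppinen modules over $R$ and applications}
Theorem~\ref{thm.main} tells us when the inclusion of weak Doi-Koppinen
modules among Doi-Koppinen modules over an algebra can be reversed.

\begin{corollary}\label{cor.base}
Let $(H,A,C)_R$ be a Doi-Koppinen datum over an algebra $R$, with $C$
flat as a right $R$-module. The following are equivalent.
\begin{enumerate}
\item ${}^C_A\M(H;R)$ is equivalent to a category of ordinary
Doi-Koppinen modules.
\item It is equivalent to a category of weak Doi-Koppinen modules.
\item It is generated by objects which, as $A$-modules, have resolutions
by finitely generated projective modules.
\end{enumerate}
These conditions hold if $A$ is left noetherian. They also hold if $R$ is
left noetherian and $A$ is flat as a right $R$-module. In particular they
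hold for every datum over a semisimple algebra $R$.
\end{corollary}
\begin{proof}
The coring $C\ot_RA$ is a flat right $A$-module. So the equivalence
follows from Theorem~\ref{thm.main} and Proposition~\ref{prop.fp}.

Let $\mathcal D$ be a right flat coring over a left noetherian algebra
$B$, and let $m$ be an element of a comodule $M$. Choose a finitely
generated submodule $N_0\subseteq M$ with $\rho(m)\in\mathcal D\ot_BN_0$.
The kernel of the colinear map $M\to\mathcal D\ot_B(M/N_0)$ contains $m$,
and lies in $N_0$ by counitality. Thus $M$ is a union of subcomodules
which are finitely generated over $B$.

For $B=A$ this proves (3). For $B=R$ it shows that ${}^C_A\M(H;R)$ is
generated by the induced objects $A\ot_RN$, where $N$ is a $C$-comodule
finitely generated over $R$, and the coaction is
$$
a\ot_Rn\mapsto a\sco{-1}\cdot n\sco{-1}\ot_Ra\sco0\ot_Rn\sco0.
$$
The module $N$ has a resolution by finitely generated free $R$-modules.
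If $A$ is right flat over $R$, applying $A\ot_R-$ to it gives (3).
\end{proof}

Condition (3) is not automatic. So, in contrast to the weak data, the
data introduced in \cite{BCM} do produce new categories.

\begin{example}
Let $R=k[t^q:q\in\mathbb Q_{\geq0}]$, and let $\mathfrak m$ be spanned by
the $t^q$ with $q>0$. This ideal is idempotent. It is flat, being a
direct union of free modules. Hence
$\mathfrak m\ot_R\mathfrak m\cong\mathfrak m$, and $\mathfrak m$ is an
$R$-coring with the inclusion as counit. Viewing the commutative algebra
$R$ as a bialgebroid over itself, we obtain a datum
$(R,R,\mathfrak m)_R$.

Each of its modules satisfies $M=\mathfrak mM$. If $M$ is finitely
generated over $R$, it is therefore annihilated by an element of
$1+\mathfrak m$. Such an $M$ has no nonzero map to the torsion-free
comodule $\mathfrak m$. Thus (3) fails.
\end{example}

The theorem also applies to categories which are given without any
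coalgebra.

\begin{corollary}
Every locally coherent $k$-linear Grothendieck category is equivalent to
a category of ordinary Doi-Koppinen modules. This includes the category
of quasi-coherent sheaves on any noetherian $k$-scheme. The same
conclusion holds for the category of modules over any small $k$-linear
category.
\end{corollary}
\begin{proof}
Finitely presented objects of a locally coherent category are of type
$\FP$, and so are finitely generated projective objects of any
Grothendieck category \cite{Gil} \cite{BGP}. Apply
Theorem~\ref{thm.main}.
\end{proof}

The isomorphism in \cite[Theorem~3.11]{BCM} preserves the underlying
vector spaces. Our last example shows that this cannot be required of the
equivalence in Theorem~\ref{thm.main}.

\begin{example}\label{ex.forget}
In (\ref{product}) take $A_1=k(x)$ and $C_1=A_2=k$, and let $C_2$ have an
infinite basis of grouplike elements. The resulting category is
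semisimple. Its simple objects are $E=k(x)$ and infinitely many
one-dimensional ones. Suppose that it is equivalent to ${}^C_A\M(H)$ for
an ordinary datum, compatibly with the forgetful functors to ${}_k\M$.

For a simple $C$-comodule $S$, the object $A\ot S$ is finitely generated,
hence of finite length. Moreover $\Hom(A\ot S,M)\cong\Hom^C(S,M)$. So
every simple object is a quotient of some $A\ot S$. Applied to $E$, this
shows that $\dim A=\infty$. Then $E$ is a summand of every $A\ot S$, so
every $S$ embeds in $E$. The automorphisms of $E$ act transitively on its
nonzero vectors, hence all the $S$ are isomorphic. A single object of
finite length then has infinitely many nonisomorphic simple quotients,
which is impossible.
\end{example}

\end{document}
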